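\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}
\title{Completing the $\kappa$ basis on $\Mbar_{0,n}$}
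\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10 (primary), 14C15, 20C10, 20C30}

\begin{abstract}
Ramadas found a permutation basis for the span of the pullbacks of $\kappa_d$ in $A^d(\Mbar_{0,n},\Q)$. We show that, for all $d$ and $n$, it extends to a permutation basis of the whole Chow group, and that it does so over $\Z[1/2]$. This coefficient ring is optimal. For even $n$ and $1\le d\le n-4$, the Chow group has no permutation basis at all in characteristic $2$. For odd $n$, it has one over every field unless $3$ divides both $n$ and $d$.
\end{abstract}
\maketitle

\section{Introduction}

The classes $\kappa_d$ of Mumford and Arbarello--Cornalba \cite{Mum83,AC96} treat all marked points of a stable curve alike. Their pullbacks are therefore well suited to describing the action of $S_n$ on the Chow groups $A^d(\Mbar_{0,n})$. For $T\subseteq\{1,\ldots,n\}$, let $\kappa_d^T$ be the pullback of $\kappa_d$ from $\Mbar_{0,T}$, and let $\cK^d_n\subseteq A^d(\Mbar_{0,n})$ be the subgroup generated by these classes. A \textit{permutation basis} is a basis that is stable under the group action. Ramadas \cite{Ram21} proved that $\cK^d_n\otimes\Q$ has a permutation basis consisting of the $\kappa_d^T$ with $T$ in
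\[
\bK^d_n:=\{T\subseteq\{1,\ldots,n\} : |T|\ge d+3,\ |T|\equiv d+3 \bmod 2\},
\]
and asked whether all of $A^d(\Mbar_{0,n})\otimes\Q$ has a permutation basis. We show that her basis can always be completed to one, and we determine the rings over which this is possible.

\smallskip
\noindent\textbf{Theorem A.} (Theorem \ref{thm:Main}\ref{it:extend},\ref{it:sharp}.) \textit{Let $n\ge4$ and $1\le d\le n-3$, and let $\Lambda$ be a commutative ring. If $2$ is invertible in $\Lambda$, then $(\kappa_d^T)_{T\in\bK^d_n}$ is part of a permutation basis of $A^d(\Mbar_{0,n})\otimes\Lambda$. If $2$ is not invertible and $d\le n-4$, then it is not part of any basis.}
\smallskip

\subsection{Over which rings does $A^d(\Mbar_{0,n})$ have a permutation basis?}
Over $\Q$, permutation bases were found for $d=1$ by Farkas and Gibney \cite{FG03} and for $d=2$ by Ramadas and Silversmith \cite{RS20}. Choi, Kiem and Lee \cite{CKL22} treated $d\le3$, as well as the sums $A^d\oplus A^{d-1}$. The exceptional collections of Castravet and Tevelev \cite{CT20} give an inhomogeneous permutation basis of the total rational Chow ring. See \cite{CK26} for a recent account. Over $\Z$ there is an obstruction: Hassett, Tschinkel and Zhang \cite{HTZ24} showed that, for even $n\ge6$, the Picard group has nonzero first cohomology for a Klein four-subgroup of $S_n$. We carry their obstruction to every codimension and to characteristic $2$. Together with Theorem A, this settles the question for even $n$.

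\smallskip
\noindent\textbf{Theorem B.} (Theorem \ref{thm:Main}\ref{it:even}.) \textit{If $n$ is even and $1\le d\le n-4$, then $A^d(\Mbar_{0,n})\otimes\Lambda$ has a permutation basis if and only if $2$ is invertible in $\Lambda$.}

\smallskip
\noindent\textbf{Theorem C.} (Theorem \ref{thm:Main}\ref{it:odd}.) \textit{If $n$ is odd, then $A^d(\Mbar_{0,n})$ becomes a permutation $\Z S_n$-module after adding a permutation module. It has a permutation basis over every field unless $3$ divides both $n$ and $d$. The group $A^3(\Mbar_{0,9})$ has none in characteristic $2$.}
\smallskip

For odd $n$, we do not decide the other cases in characteristic $2$ with $3\mid\gcd(n,d)$, nor do we determine when a permutation basis exists over $\Z$ itself.

\subsection{The dual statement and the proof of Theorem A}
Let $\cV_{d,n}\subseteq A_d(\Mbar_{0,n})$ be generated by the boundary strata whose dual trees have at least two vertices that are not trivalent. Over $\Q$, this is the annihilator of $\cK^d_n$ \cite{Ram21}. We deduce Theorem A from the following.

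\smallskip
\noindent\textbf{Theorem D.} (Corollary \ref{cor:kappa}, Theorem \ref{thm:V}.) \textit{The groups $A_d(\Mbar_{0,n})/\cV_{d,n}$ and $\cK^d_n$ are dual lattices, and $\cV_{d,n}\otimes\Z[1/2]$ has a permutation basis.}
\smallskip

Even over $\Q$, the last assertion is stronger than the existence of a permutation basis of $A_d(\Mbar_{0,n})$. Its analogue for three non-trivalent vertices is false for $(d,n)=(3,9)$ \cite[\S1.2]{RS20}.

Like \cite{BM13,CT20}, we decompose the Chow groups by crossing walls between Hassett spaces. The summands are indexed by labeled forests, of the kind that appear in \cite{Yuz97,CKL22}. We choose the weights to grow very quickly with the size of a tree. Each summand is then the Chow group of a projective space, or else has a short presentation by permutation modules. We match the relations of each summand with generators of other summands. The matching fails only for forests made from three copies of one tree, and there we use the Fourier transform on a Boolean cube. Isomorphic summands cannot in general be cancelled over $\Z[1/2]$, so the proof of Theorem A is arranged to avoid cancellation. It gives a recipe for the $S_n$-set underlying the basis, but the added classes depend on choices of splittings.

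\subsection*{Notation and conventions}
Varieties are complex, Chow groups are integral, and congruences are modulo $2$. We write $[n]=\{1,\ldots,n\}$, $R=\Z[1/2]$ and $M_R=M\otimes R$. The free $\Lambda$-module on a finite set $\bX$ is $\Lambda\bX$. A \textit{permutation module} is a module with a finite permutation basis; it is isomorphic to its dual. We use the following standard fact for a finite group $\Gamma$ and $\Lambda=\Z$ or $R$:
\begin{equation}\label{eq:split}
\textit{an extension between direct summands of permutation $\Lambda\Gamma$-modules splits.}
\end{equation}
Indeed, the $\Lambda$-linear maps between two permutation modules form a permutation module, and $H^1(\Gamma,\Lambda[\Gamma/K])=\operatorname{Hom}(K,\Lambda)=0$ for every subgroup $K$.

\section{Cycle classes on $\Mbar_{0,n}$ and its contractions}

The groups $A_d(\Mbar_{0,n})$ are free, are generated by boundary strata, and satisfy Poincar\'e duality over $\Z$ \cite{Kee92}. Each has a $\Z$-basis permuted by the stabilizer of any given marked point \cite{Yuz97}.

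\subsection{Kappa classes over the integers}
Let $1\le d\le n-3$. Following \cite{Ram21}, a $d$-dimensional stratum is \textit{Type I} if its dual tree has just one non-trivalent vertex, and \textit{Type II} otherwise. Thus the Type II strata generate $\cV_{d,n}$. Put $\cQ_{d,n}=A_d(\Mbar_{0,n})/\cV_{d,n}$.

Deleting the non-trivalent vertex of a Type I tree gives a partition $\Pi$ of $[n]$ into $d+3$ parts. Let $\langle\Pi,T\rangle$ be $1$ if $T$ meets every part of $\Pi$, and $0$ otherwise. By \cite[\S2.1]{Ram21}, the class $\kappa_d^T$ has degree $\langle\Pi,T\rangle$ on this stratum and degree $0$ on Type II strata. (We set $\kappa_d^T=0$ if $|T|<3$.) Pushing Keel's relations forward along gluing maps shows that the class of a Type I stratum depends only on $\Pi$, and that in $\cQ_{d,n}$ we have
\begin{equation}\label{eq:square}
\Pi_{12}+\Pi_{34}=\Pi_{13}+\Pi_{24}.
\end{equation}
Here $\Pi=\{P_1,\ldots,P_{d+4}\}$ has $d+4$ parts, and $\Pi_{ij}$ is obtained by merging $P_i$ and $P_j$.

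For $d\ge-1$ and $n\ge1$, let $\cP_{d,n}$ be the abelian group generated by the partitions of $[n]$ into $d+3$ parts, subject to \eqref{eq:square}. There are no relations if $d=-1$. Spink and Tseng \cite{ST18} showed that this group is free. We identify its dual by a variant of the induction in \cite{Ram21}.

\begin{lem}\label{lem:integral}
The map $\phi_{d,n}:\Pi\mapsto\langle\Pi,\cdot\rangle$ is an isomorphism from $\cP_{d,n}$ to the group of integer-valued functions on $\{T\subseteq[n]:1\in T,\ |T|\ge d+3\}$.
\end{lem}
\begin{proof}
The map respects \eqref{eq:square}: both sides pair with $T$ to give $2$ if $T$ meets every $P_i$, to give $1$ if $T$ misses exactly one $P_i$ and $i\le4$, and to give $0$ otherwise.

Suppose $d=-1$. For $1\in P\subseteq[n]$, let $\zeta_P(T)$ be $1$ if $T\subseteq P$ and $0$ otherwise. These form a basis of the functions on $\{T:1\in T\}$, and all equal $1$ at $T=\{1\}$. Hence the functions $\langle\{P,[n]\setminus P\},\cdot\rangle=\zeta_{[n]}-\zeta_P$, for $P\ne[n]$, form a basis of those that vanish at $\{1\}$.

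For $d\ge0$ we induct on $n$. Both groups vanish if $n=1$. Adjoining the part $\{n\}$ maps $\cP_{d-1,n-1}$ onto a subgroup $\cP'$ of $\cP_{d,n}$. By \eqref{eq:square} with $P_1=\{n\}$, the result of inserting $n$ into a part of a partition of $[n-1]$ is independent of that part modulo $\cP'$. So we obtain a surjection $\cP_{d,n-1}\to\cP_{d,n}/\cP'$. Now $\phi_{d,n}$ maps $\cP'$ to functions supported on $\{T:n\in T\}$, and therefore maps $\cP_{d,n}/\cP'$ to functions on $\{T:n\notin T\}$. The composites of these two maps with our two surjections are $\phi_{d-1,n-1}$ and $\phi_{d,n-1}$. Hence both maps are isomorphisms, and so is $\phi_{d,n}$.
\end{proof}

\begin{cor}\label{cor:kappa}
For $1\le d\le n-3$, the group $\cQ_{d,n}$ is free and equal to $\cP_{d,n}$, and its dual is $\cK^d_n$. For $U\subseteq[n]$ with $|U|\not\equiv d+3$, we have
\begin{equation}\label{eq:kapparel}
\sum_{T\subseteq U}(-2)^{|T|}\kappa_d^T=0.
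\end{equation}
The classes $(\kappa_d^T)_{T\in\bK^d_n}$ form a basis of $(\cK^d_n)_R$.
\end{cor}
\begin{proof}
The isomorphism $\phi_{d,n}$ is the surjection $\cP_{d,n}\to\cQ_{d,n}$ followed by pairing with kappa classes. This proves the first assertion. Pairing the left side of \eqref{eq:kapparel} with $\Pi$ gives $\prod_{P\in\Pi}((-1)^{|P\cap U|}-1)$. This is zero, because the $d+3$ numbers $|P\cap U|$ cannot all be odd. By induction on $|U|$, the classes indexed by $\bK^d_n$ therefore span $(\cK^d_n)_R$. Finally, $T\mapsto T\cup\{1\}$ is a bijection from $\bK^d_n$ to the set in Lemma \ref{lem:integral}, so their number is the rank.
\end{proof}

\subsection{Forests and reduction morphisms}
From now on, the word ``tree'' on its own has the following meaning.

\begin{Def}
A \textit{forest} on a finite set consists of a partition of the set and a tree on each part. We regard a forest as the set of these trees, called its \textit{blocks}. A \textit{tree} is either a single element, called a \textit{leaf}, or a symbol $[S]_j$, where $S$ is a forest and $1\le j\le|S|-2$. The blocks of $S$ are the \textit{children} of $[S]_j$. To \textit{open} a block is to replace it by its children. Degrees are defined by $\deg(\text{leaf})=0$, $\deg[S]_j=j+\deg S$ and $\deg S=\sum_{\sigma\in S}\deg\sigma$.
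\end{Def}

Trees or forests are \textit{isomorphic} if they differ by renaming leaves. Two trees are \textit{similar} if both are leaves, or if their forests of children are isomorphic. Fix $n\ge4$. List the similarity classes of trees with at most $n$ leaves so that the number of leaves is nondecreasing, and give the trees in the $i$-th class the \textit{mass} $\omega=(2n)^i$, for $i\ge1$. The mass of a forest is the sum of the masses of its blocks. For forests with at most $n$ leaves, we have:
\begin{itemize}
\item two forests of equal mass have the same number of blocks in each similarity class;
\item if each block of $S$ has smaller mass than $\sigma$, then $\omega(S)<\omega(\sigma)$. In particular, $\omega(S)<\omega([S]_j)$.
\end{itemize}
The blocks of largest mass in a forest are \textit{heavy}, and the others are \textit{light}.

\begin{Def}
A forest $F$ on $[n]$ is \textit{admissible} if $|F|\ge3$ and $\omega(S)<\omega(F\setminus\{\sigma\})$ for each block $\sigma=[S]_j$. We write $\Gamma_F$ for the stabilizer of $F$ in $S_n$, and $F_0$ for the forest of $n$ leaves.
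\end{Def}

The inequality is automatic unless $\sigma$ is the only heavy block. For admissible $F$, define the integer
\[
\theta_F=\min\Bigl(\tfrac12\omega(F),\ \min_{\sigma\in F}\omega(F\setminus\{\sigma\})\Bigr).
\]
For an integer $1\le\theta\le\theta_F$, the weights $\min(1,\omega(\sigma)/(\theta-\frac12))$, for $\sigma\in F$, have sum greater than $2$. Let $H_\theta(F)$ be Hassett's space \cite{Has03} of stable rational curves with these weights. It is smooth and projective, and a set $S$ of two or more marked points may coincide exactly when $\omega(S)<\theta$. Put
\[
Y_F=H_{\theta_F}(F),\qquad\text{and}\qquad H_\theta(F)=Y_F\quad\text{for }\theta>\theta_F.
\]
We have $H_1(F_0)=\Mbar_{0,n}$. Let $p:\Mbar_{0,n}\to Y_{F_0}$ be the reduction morphism.

We recall the wall-crossing of \cite{Has03,BM13}. For $\theta<\theta_F$, the reduction morphism $H_\theta(F)\to H_{\theta+1}(F)$ blows up the loci $Z_S$ where the points of $S$ coincide, for $\omega(S)=\theta$ and $|S|\ge3$. These loci are smooth of codimension $|S|-1$ and meet transversally. The intersection $Z_{S_1}\cap\dots\cap Z_{S_q}$ of distinct loci is empty unless the $S_i$ are disjoint. In that case it is the Hassett space in which each $S_i$ is replaced by one point of weight $1$. Iterating the blow-up formula \cite[\S6.7]{Ful98} gives
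\begin{equation}\label{eq:blowup}
A^k(H_\theta(F))\cong\bigoplus_{\{(S_1,j_1),\ldots,(S_q,j_q)\}}A^{k-\sum j_i}(Z_{S_1}\cap\dots\cap Z_{S_q}),
\end{equation}
where $q\ge0$, the $S_i$ are disjoint, and $1\le j_i\le|S_i|-2$. A class on the right is pulled back to the intersection of the exceptional divisors $E_{S_i}$, multiplied by $\prod E_{S_i}^{j_i-1}$, and pushed forward. In particular, \eqref{eq:blowup} is $\Gamma_F$-equivariant.

\begin{prop}\label{prop:decomp}
There is an $S_n$-equivariant isomorphism
\[
A^k(\Mbar_{0,n})\cong\bigoplus_{F\ \mathrm{admissible}}A^{k-\deg F}(Y_F).
\]
The sum of the terms with $F\ne F_0$ is the kernel of $p_*$.
\end{prop}
\begin{proof}
Let $\bF_\theta$ be the set of admissible forests in which every block $[S]_j$ has $\omega(S)<\theta$. We show by induction on $\theta$ that
\[
A^k(\Mbar_{0,n})\cong\bigoplus_{F\in\bF_\theta}A^{k-\deg F}(H_\theta(F)).
\]
This is clear for $\theta=1$, and for large $\theta$ it is the desired isomorphism.

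Take $F\in\bF_\theta$ with $\theta<\theta_F$, and a term of \eqref{eq:blowup}. Let $F'$ be obtained from $F$ by replacing each $S_i$ with $[S_i]_{j_i}$. Each block of $F'$ accounts for weight at most $1$ in $H_{\theta+1}(F)$, so $|F'|\ge3$. We have $\omega(F')\ge\omega(F)>2\theta$. Moreover, $\omega(F'\setminus\{\sigma\})$ is at least $\theta_F>\theta$ for an old block $\sigma$, and at least $\omega(F)-\theta>\theta$ for a new one. Hence $F'\in\bF_{\theta+1}$ and $\theta_{F'}\ge\theta+1$. The new blocks have mass greater than $\theta$, so $Z_{S_1}\cap\dots\cap Z_{S_q}=H_{\theta+1}(F')$.

It remains to see that each $F'\in\bF_{\theta+1}\setminus\bF_\theta$ arises exactly once. The only candidate for $F$ is obtained by opening all the blocks $[S_1]_{j_1},\ldots,[S_q]_{j_q}$ with $\omega(S_i)=\theta$. Every block $[S]_j$ of this $F$ has $\omega(S)<\theta$. We have $\omega(F)>2\theta$, by admissibility of $F'$ if $q=1$, and because $|F'|\ge3$ if $q\ge2$. It follows that $\omega(F\setminus\{\sigma\})>\theta$ for $\sigma\in S_i$. The same holds for any other $\sigma\in F$, since then $F\setminus\{\sigma\}$ properly contains $S_1$. Thus $F\in\bF_\theta$ and $\theta<\theta_F$, as required.

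The last assertion holds because the terms of \eqref{eq:blowup} with $q\ge1$ form the kernel of the pushforward to $H_{\theta+1}(F)$.
\end{proof}

\subsection{Cycle classes on $Y_F$}
Let $F$ be admissible, with $m$ blocks of which $r$ are heavy. If $r=1$, then the sets of two or more points that may coincide in $Y_F$ are the proper subsets of the set of light blocks. Thus $Y_F\cong\P^{m-3}$ \cite[\S6]{Has03}.

Suppose $r\ge2$, so that $\theta_F=\omega(F)/2$. Call a subset of $F$ \textit{short}, \textit{tied} or \textit{long} if its mass is less than, equal to or greater than $\omega(F)/2$. Singletons are short, and tied sets have $m/2$ elements. Let $G=PGL_2$, and let $U\subset(\P^1)^F$ be the locus where only short sets coincide. Then $G$ acts freely on $U$, and $U/G\subseteq Y_F$ is the locus of smooth curves. The marked points on either side of a node cannot form a short set, so both sides are tied. Hence the complement of $U/G$ is a disjoint union of divisors
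\[
D\cong\P^{m/2-2}\times\P^{m/2-2},
\]
one for each splitting of $F$ into two tied sets. Each has normal bundle $\mathcal O(-1,-1)$.

Write $C^*=A^*_G((\P^1)^F)$ for the equivariant Chow ring \cite{EG98}. Let $\psi_\sigma$ be the first Chern class of the cotangent bundle of the factor $\sigma$, and put $x_\sigma=-\psi_\sigma/2$. By \cite[Theorem 1.1]{ST18},
\[
C^*_R=R[x_\sigma:\sigma\in F]/(x_\sigma^2-x_{\sigma'}^2),
\]
and the diagonal where $\sigma$ and $\sigma'$ coincide has class $x_\sigma+x_{\sigma'}$. Put $c=x_\sigma^2$ and $x_J=\prod_{\sigma\in J}x_\sigma$, and define
\[
\bG_e=\{J\subseteq F:|J|\le e,\ |J|\equiv e\},\qquad \bL_e=\{L\subseteq F\text{ long}:|L|\le e+1\}.
\]
The monomials $x_Jc^{(e-|J|)/2}$, for $J\in\bG_e$, form a permutation basis of $C^e_R$. For $L\in\bL_e$, let $\Delta_L$ be the diagonal where the points of $L$ coincide, and put $z_L=[\Delta_L]\psi_\sigma^{e+1-|L|}\in C^e$ for any $\sigma\in L$. The next lemma is an instance of Kirwan's method \cite{Kir84}.

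\begin{lem}\label{lem:presentation}
Let $r\ge2$ and $0\le e\le(m-3)/2$. There are exact sequences of $\Z\Gamma_F$-modules
\begin{align}
0\to\Z\bL_e\xrightarrow{\,L\mapsto z_L\,}C^e&\to A^e(U/G)\to0,\label{eq:seq1}\\
0\to\bigoplus_DA^{e-1}(D)\to A^e(Y_F)&\to A^e(U/G)\to0.\label{eq:seq2}
\end{align}
Both split over $R$.
\end{lem}
\begin{proof}
The diagonals of tied sets have codimension $m/2-1>e$, so removing them does not change $A^e_G$. The union of the diagonals of long sets is stratified by the loci where a long set $L$, and no other point, lies at one point of $\P^1$. Such a stratum is an affine bundle over $\P^1$, so its equivariant Chow ring is $A^*_G(\P^1)=\Z[\psi_\sigma]$, where $\sigma\in L$. By excision, the $z_L$ generate the kernel of $C^e\to A^e_G(U)=A^e(U/G)$.

For $L'\in\bL_e$, evaluate elements of $C^e_R$ at $x_\sigma=1$ for $\sigma\in L'$ and $x_\sigma=-1$ for $\sigma\notin L'$. Any two long sets meet, so $z_L$ takes the value $\pm2^e$ if $L\subseteq L'$, and $0$ otherwise. These evaluations give an equivariant map $C^e_R\to R\bL_e$ whose composite with $L\mapsto z_L$ is triangular and invertible. So \eqref{eq:seq1} is exact, and splits over $R$.

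In \eqref{eq:seq2}, only injectivity needs proof. Pushing forward from $D$ and restricting back to $D$ is multiplication by $-h_1-h_2$, where $h_1,h_2$ are the hyperplane classes. This is injective on $A^{e-1}(D)$, since $e\le m/2-2$. The monomials in $h_1,h_2$ give a permutation basis of the first term, so \eqref{eq:seq2} splits over $R$ by \eqref{eq:split}.
\end{proof}

\section{Main results and proofs}

\subsection{The set-up}
We continue to write $m$ and $r$ for the numbers of blocks and of heavy blocks of an admissible forest $F$. Call $F$ \textit{simple} if $r=1$ or $m\le4$. In this case $Y_F\cong\P^{m-3}$. For $0\le e\le m-3$, put $\bar e=\min(e,m-3-e)$. We now name the basis vectors that must be added to $A^e(Y_F)_R$ to make it a permutation module, and the basis vectors that are available for this purpose.

\begin{Def}\label{def:demand}
A \textit{demand} is a triple $(F,L,e)$, where $F$ is not simple, $0\le e\le m-3$ and $L\in\bL_{\bar e}$, and where neither of the following holds:
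\begin{enumerate}[label=(\alph*)]
\item $r=3$, and $L$ is the set of heavy blocks;
\item $r=2$, $L$ contains both heavy blocks, and either they are not isomorphic or $|L|\equiv\bar e$.
\end{enumerate}
Its degree is $\deg F+e$. It is \textit{exceptional} if $L$ consists of two blocks, both isomorphic to $[F\setminus L]_e$. In that case, let $\sgn_F$ be $R$ with $\Gamma_F$ acting by the sign of its action on $L$.

A \textit{supply} is one of the following:
\begin{itemize}
\item a pair $(F,e)$ with $F$ simple and $0\le e\le m-3$, of degree $\deg F+e$;
\item a pair $(F,\sigma)$ with $F$ not simple and $\sigma\in F$, where $\sigma$ is light if $r=2$, of degree $\deg F+1$.
\end{itemize}
We identify $(F,e)$ with the positive generator of $A^e(Y_F)$. It is \textit{reserved} if $e=m-3$ and $F$ consists of leaves and of a single tree whose children are leaves.
\end{Def}

By admissibility, a reserved supply has $e\ge2$. The reserved supplies will account for the kappa classes. Note also that $F_0$ has no demands.

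\begin{lem}\label{lem:local}
Fix a non-simple $F$ and $0\le e\le m-3$, and let $\bD$ be the set of non-exceptional demands $(F,L,e)$. If there is no exceptional demand $(F,L,e)$, then $A^e(Y_F)_R\oplus R\bD$ is a permutation $R\Gamma_F$-module. Otherwise it is the sum of a permutation module and $\sgn_F$. If $e=1$, the permutation basis can be chosen to contain a copy of the $\Gamma_F$-set of supplies $(F,\sigma)$.
\end{lem}
\begin{proof}
By Poincar\'e duality we may assume $e=\bar e$; this holds for $e=1$, since $m\ge5$. For any $\Gamma_F$-invariant subset $\bL'\subseteq\bL_e$, Lemma \ref{lem:presentation} gives
\[
A^e(Y_F)_R\oplus R(\bL_e\setminus\bL')\cong\bigoplus_DA^{e-1}(D)_R\ \oplus\ C^e_R/\langle z_L:L\in\bL'\rangle.
\]
If $r\ge4$, or if $r=3$ and $e\le1$, we take $\bL'=\emptyset$.

If $r=3$ and $e\ge2$, we take $\bL'=\{L\}$, where $L$ is the set of heavy blocks. Call their variables $x_1,x_2,x_3$. Up to a unit and a power of $c$, the class $z_L$ is
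\[
c+x_1x_2+x_1x_3+x_2x_3\qquad\text{or}\qquad x_1x_2x_3+c(x_1+x_2+x_3).
\]
In each case the first monomial is $\Gamma_F$-invariant. The other monomials of $C^e_R$ therefore form a permutation basis of the quotient.

If $r=2$, with heavy blocks $\tau,\tau'$, we take $\bL'=\{L\in\bL_e:\tau,\tau'\in L\}$. Stratifying $\Delta_{\{\tau,\tau'\}}$ as in Lemma \ref{lem:presentation} shows that these $z_L$ span the degree $e$ part of the ideal $(x_\tau+x_{\tau'})$. So the quotient has the basis $y_J=x_Jx_\tau^{e-|J|}$, where $J$ is a set of at most $e$ light blocks. If $\tau\not\cong\tau'$, this is a permutation basis. If $\tau\cong\tau'$, then an element of $\Gamma_F$ that exchanges them also introduces the sign $(-1)^{e-|J|}$. The sets $J$ with $e-|J|$ odd correspond exactly to the demands $(F,J\cup\{\tau,\tau'\},e)$. For each such demand $w_J\in\bD$, we replace $w_J,y_J$ by $w_J+y_J,w_J-y_J$. The resulting basis is permuted, except that $y_\emptyset$ spans $\sgn_F$ if its demand is exceptional.

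For $e=1$, the supplies $(F,\sigma)$ correspond in every case to the basis vectors $x_\sigma$.
\end{proof}

\subsection{Two matching lemmas}

\begin{lem}\label{lem:matching}
There is a degree-preserving, $S_n$-equivariant injection from non-exceptional demands to supplies. If $(F',e')$ is in its image and $F'$ has only one heavy block, then $e'=0$, and opening that block gives a forest with at least two heavy blocks. No supply in the image is reserved or has forest $F_0$.
\end{lem}
\begin{proof}
Let $(F,L,e)$ be a non-exceptional demand, and put $S=F\setminus L$. The condition $|L|\le\bar e+1$ gives
\[
1\le|L|-1\le e\le|S|-2.
\]
Write $\sigma_j=[S]_j$ and $F'_j=L\cup\{\sigma_j\}$. The forest $F'_j$ is admissible because $S$ is short. We will choose a supply on some $F'_j$, of the same degree as the demand, from which the block $\sigma_j$ can be recognized. Opening $\sigma_j$ then recovers $F$ and $L$, and the degree recovers $e$.

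Let $\mu$ be the mass of a heavy block of $F$. The mass $\omega(\sigma_j)$ does not depend on $j$.

\smallskip
\noindent\textbf{Case 1:} $\omega(\sigma_j)>\mu$. Choose $(F'_e,0)$. Here $\sigma_e$ is the only heavy block.

\smallskip
In the remaining cases $\omega(\sigma_j)\le\mu$. Then $S$ contains no heavy block of $F$, so $L$ contains them all, and $F'_j$ has at least two heavy blocks.

\smallskip
\noindent\textbf{Case 2:} $|L|\ge4$. Choose $(F'_{e-1},\sigma_{e-1})$. This is a supply: the forest has at least five blocks, and it has at least three heavy blocks if $\sigma_{e-1}$ is heavy.

\smallskip
If $|L|\le3$, then Definition \ref{def:demand} forces $r=2$, with isomorphic heavy blocks $\tau,\tau'$.

\smallskip
\noindent\textbf{Case 3:} $L=\{\tau,\tau'\}$. Choose $(F'_e,0)$. Since the demand is not exceptional, $\sigma_e$ is the block that is not isomorphic to the other two.

\smallskip
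\noindent\textbf{Case 4:} $L=\{\tau,\tau',\rho\}$ and $\omega(\sigma_j)=\mu$. Choose $(F'_e,0)$ if $\sigma_e\not\cong\tau$, and $(F'_{e-1},1)$ otherwise. The new block is the heavy block that is not isomorphic to the other two.

\smallskip
\noindent\textbf{Case 5:} $L=\{\tau,\tau',\rho\}$ and $\omega(\sigma_j)<\mu$. Fix, once and for all, a total order $\prec$ on isomorphism classes of trees that refines the degree. Choose $(F'_e,0)$ if $\sigma_e\succ\rho$. Otherwise $\sigma_{e-1}\prec\rho$, and we choose $(F'_{e-1},1)$. The new block is the larger or the smaller of the two light blocks, according as the second entry of the supply is $0$ or $1$.

\smallskip
The numbers of blocks and of heavy blocks of the new forest determine the case, so the map is injective. The other assertions are immediate from the construction.
\end{proof}

\begin{lem}\label{lem:fourier}
Let $\mathcal S$ be the $RS_n$-module $\bigoplus\sgn_F$, where the sum is over exceptional demands of degree $k$. There is an $S_n$-invariant set $\bU$ of supplies of degree $k$ on simple forests such that $\mathcal S\oplus R\bU$ is a permutation module. No element of $\bU$ is reserved or is used in Lemma \ref{lem:matching}.
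\end{lem}
\begin{proof}
An exceptional demand has the form
\[
\bigl(\{[B]_j,[B']_j\}\cup S,\ \{[B]_j,[B']_j\},\ j\bigr),\qquad B\cong B'\cong S.
\]
Its degree is $k=3\deg S+3j$. Put $W=B\cup B'$, and consider all triples $(S,W,j)$ that arise in this way. For each, take the module of functions $f$ from subsets of $W$ to $R$ that satisfy $f(W\setminus B)=-f(B)$ for all $B$. Let $\mathcal F$ be the direct sum of these modules. Since $2$ is invertible, the characters
\[
B\mapsto(-1)^{|B\cap O|},\qquad O\subseteq W,\quad|O|\text{ odd},
\]
give a permutation basis of $\mathcal F$.

On the other hand, $\mathcal F$ is a direct sum of lines, one for each triple and each unordered splitting $W=B\sqcup B'$. The line is spanned by the difference $\delta_B-\delta_{B'}$ of two delta functions. The lines with $B\cong B'$ sum to $\mathcal S$. The other lines have permuted generators, since a fixed order on isomorphism classes of forests selects one of $B,B'$. It thus suffices to inject the set of data $(S,\{B,B'\},j)$ with $B\not\cong B'$, equivariantly, into the set of available supplies of degree $k$.

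Put $b=|S|$, so that $1\le j\le b-2$ and $|W|=2b$. Let $\mu$ be the largest mass of a block of $S$. In each of the following cases, the forest $F'$ has just one heavy block.

\smallskip
\noindent\textbf{Case 1:} One part, say $B$, is empty. Choose the supply $(F',2j)$, where $F'=\{[S]_j\}\cup W$. This forest is admissible, as $\omega(W)=2\omega(S)$. Since $0<2j<2b-2=|F'|-3$, the supply is neither used nor reserved.

\smallskip
\noindent\textbf{Case 2:} Both parts are nonempty, and one of them, say $B'$, has at least three blocks and contains a block of mass $\mu$. If both qualify, the fixed order selects $B'$. Choose $(F',2j-i)$, where
\[
F'=\{[S]_j,[B']_i\}\cup B,\qquad i=\min(2j,|B'|-2).
\]
We have $0\le2j-i\le|B|-1=|F'|-3$. The two new trees are not similar, because $B'\not\cong S$. Both have mass greater than $\mu$, hence greater than $\omega(S)$ and $\omega(B')$. So $F'$ is admissible. Opening its heavy block leaves the other new tree as the only heavy block, so the supply is not used. It is not reserved, since $F'$ has two blocks that are not leaves.

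The two new trees are the two blocks of largest mass, and the remaining blocks form $B$. Of their two forests of children, $S$ is recognized by $B\sqcup B'\cong S\sqcup S$. Indeed, if also $B\sqcup S\cong B'\sqcup B'$, then comparing multiplicities gives $S\cong B'$.

\smallskip
\noindent\textbf{Case 3:} Neither case above applies. Name the parts so that $|B'|\ge b\ge3$. Then all blocks of mass $\mu$ in $W$ lie in $B$, and so $|B|\le2$. It follows that $S=\{\rho\}\cup V$, where $\rho$ is the only block of mass $\mu$; that $B$ consists of two copies of $\rho$; and that $B'\cong V\sqcup V$. Choose $(F',e')$, where
\[
F'=\{[B'\cup\{\rho\}]_{3j-e'}\}\cup B\cup V,\qquad e'=\max(1,3j-2b+3).
\]
We have $1\le3j-e'\le2b-3$, so the new tree exists. The forest is admissible because $\omega(V)<\mu$. Since $0<e'<b-1=|F'|-3$, the supply is neither used nor reserved. We recover $\rho$ as the child of largest mass of the new tree, and $B$ as the two light blocks of largest mass. This determines $S$ and $B'$, and the degree determines $j$.

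\smallskip
Finally, the three cases give disjoint sets of supplies. Opening the heavy block leaves one heavy block in Case 2, and at least three in Cases 1 and 3. The number of children of the heavy block is smaller than the number of light blocks in Case 1 ($b<2b$), and larger in Case 3 ($2b-1>b+1$).
\end{proof}

\subsection{A permutation basis for the span of the Type II strata}
Fix $1\le d\le n-3$, put $k=n-3-d$ and $Y=Y_{F_0}$, and let $\cN$ be the kernel of $p_*:A_d(\Mbar_{0,n})\to A_d(Y)$. By Proposition \ref{prop:decomp},
\[
\cN=\cE\oplus\cN',
\]
where $\cE$ is spanned by the reserved supplies of degree $k$, and $\cN'$ is the sum of the other terms $A^{k-\deg F}(Y_F)$ with $F\ne F_0$.

\begin{prop}\label{prop:N}
The module $\cN'_R$ has a permutation basis.
\end{prop}
\begin{proof}
We regroup direct summands in three steps, always treating entire $S_n$-orbits of forests. The terms with $F$ simple already have a permutation basis consisting of supplies.

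First take the terms $A^1(Y_F)_R$ with $F$ not simple. Their demands have $|L|=2$, so Lemma \ref{lem:matching} matches the non-exceptional ones with supplies on simple forests. Group these terms with those supplies. By Lemma \ref{lem:local}, the result is the sum of some lines $\sgn_F$ and a permutation module. Its basis contains a copy of the set of all supplies $(F,\sigma)$ of degree $k$ with $F\ne F_0$.

Every other supply of degree $k$ used in Lemma \ref{lem:matching} is now a basis vector of a permutation summand, and by injectivity it has not been consumed. Group the remaining non-simple terms with the supplies matched to their demands, and apply Lemma \ref{lem:local} again. This writes $\cN'_R$ as the sum of $\mathcal S$ and a permutation module whose basis still contains $\bU$. Lemma \ref{lem:fourier} finishes the proof.
\end{proof}

\begin{lem}\label{lem:reserved}
There is a homomorphism $\lambda$ from $\cQ_{d,n}$ to a free abelian group whose composite with $\cE\to\cQ_{d,n}$ is an isomorphism.
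\end{lem}
\begin{proof}
The reserved supplies of degree $k$ are indexed by the sets $S\subset[n]$ with $d+2\le|S|<n/2$, the tree being $[S]_{|S|-1-d}$. By the description of \eqref{eq:blowup}, such a supply is, up to sign, the pullback of the class of a linear $\P^d$ in a fiber $\P^{|S|-2}$ of $E_S$. The preimage of $E_S$ in $\Mbar_{0,n}$ is the reduced boundary divisor $\Mbar_{0,S\cup\{\bullet\}}\times\Mbar_{0,([n]\setminus S)\cup\{\star\}}$, and the hyperplane class of $\P^{|S|-2}$ pulls back to $\psi_\bullet$. So the supply is $\pm\epsilon_S$, where $\epsilon_S$ is the pushforward of $\psi_\bullet^{|S|-2-d}\times[\mathrm{pt}]$ from this divisor.

For $I$ in the same index set and nonempty $P\subseteq[n]$, let $f(P)$ be $-1$ if $P\subseteq I$, $1$ if $P\cap I=\emptyset$, and $0$ otherwise. Define $\lambda_I(\Pi)=\prod_{P\in\Pi}f(P)$; a similar signed count is used in \cite{RS20}. This respects \eqref{eq:square}. If some $f(P_i)$ vanishes, so do all four terms. Otherwise $f(P_i\cup P_j)=(f(P_i)+f(P_j))/2$, and each side is symmetric in $P_1,\ldots,P_4$. By Corollary \ref{cor:kappa}, $\lambda=(\lambda_I)_I$ is defined on $\cQ_{d,n}$.

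Expand $\psi_\bullet^{|S|-2-d}$ in $d$-dimensional strata $Z$ of $\Mbar_{0,S\cup\{\bullet\}}$. In the partition of a Type I stratum $Z\times\mathrm{pt}$, the set $[n]\setminus S$ lies in a single part. This part is too large to lie in $I$. Hence $\lambda_I(\epsilon_S)=0$ unless $I\subseteq S$. For $I=S$, the value of $\lambda_S$ on $Z\times\mathrm{pt}$ is $(-1)^{d+2}$ if $Z$ is Type I with $\bullet$ on its non-trivalent vertex, and $0$ otherwise. That is, it equals $(-1)^d\int_Z\psi_\bullet^d$. Therefore
\[
\lambda_S(\epsilon_S)=(-1)^d\int_{\Mbar_{0,S\cup\{\bullet\}}}\psi_\bullet^{|S|-2}=(-1)^d,
\]
and the matrix $(\lambda_I(\epsilon_S))$ is triangular and invertible over $\Z$.
\end{proof}

\begin{thm}\label{thm:V}
For $n\ge4$ and $1\le d\le n-3$, the module $(\cV_{d,n})_R$ has a permutation basis.
\end{thm}
\begin{proof}
Write $\cV=\cV_{d,n}$ and $\cQ=\cQ_{d,n}$. Let $t$ be the number of divisors $D$ in $Y$: it is $\frac12\binom n{n/2}$ for even $n$, and $0$ for odd $n$. Put $\bar d=\min(d,k)$.

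The map $p$ contracts all components of a curve but one, unless a node divides the marked points equally. In that case the two components through the node survive. So a Type II stratum either pushes forward to zero, or maps birationally onto a product of linear subspaces $\P^a\times\P^{d-a}\subseteq D$ with $0<a<d$. All classes of such products occur. Thus $p_*\cV$ is generated by a permuted family of $g$ classes, where $g=(d-1)t$ if $d\le k$, and $g=kt$ if $d>k$.

By Lemma \ref{lem:presentation} and duality,
\[
\rk A_d(Y)=\bar d\,t+\sum_{a\le\bar d,\ a\equiv\bar d}\binom na,\qquad\text{while}\qquad\rk\cE=\sum_{d+2\le a<n/2}\binom na.
\]
We claim that
\begin{equation}\label{eq:rank}
\rk\cE+\rk A_d(Y)-g=|\bK^d_n|=\rk\cQ.
\end{equation}
If $d>k$, then $\cE=0$, and the left side counts the complements of the elements of $\bK^d_n$. If $d\le k$, we use $t+\sum_{a<n/2}\binom na=2^{n-1}$. The left side becomes $2^{n-1}-\sum_{a\le d+1,\,a\equiv d+1}\binom na$, which is again $|\bK^d_n|$.

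Let $\overline\cN$ be the image of $\cN$ in $\cQ$. Since $\cQ/\overline\cN=A_d(Y)/p_*\cV$, we have
\[
\rk\cQ=\rk\overline\cN+\rk A_d(Y)-\rk p_*\cV.
\]
Now $\rk\overline\cN\ge\rk\cE$ by Lemma \ref{lem:reserved}, and $\rk p_*\cV\le g$. By \eqref{eq:rank}, both are equalities. The second shows that $p_*\cV$ is a permutation module. Since $\cQ$ is free, the first shows that $\lambda$ is injective on $\overline\cN$, so that $\cE\to\overline\cN$ is an isomorphism. Hence $\cN\cap\cV\cong\cN/\cE\cong\cN'$, and there is an equivariant exact sequence
\[
0\to\cN'\to\cV\to p_*\cV\to0.
\]
The theorem follows from Proposition \ref{prop:N} and \eqref{eq:split}.
\end{proof}

\subsection{The prime $2$}
Let $\Bbbk$ be a field of characteristic $2$.

\begin{lem}\label{lem:even}
If $n$ is even and $1\le d\le n-4$, then $A^d(\Mbar_{0,n})\otimes\Bbbk$ is not a direct summand of a permutation module.
\end{lem}
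\begin{proof}
Let $\Gamma=\{1,(12)(34),(12)(56),(34)(56)\}$ and $M=A^1(\Mbar_{0,6})$. We first check that $H^1(\Gamma,M)\ne0$, a fact due to \cite{HTZ24}. By Corollary \ref{cor:kappa} and a comparison of ranks, sending the boundary divisor $D_{\{i,j\}}$ to $e_i+e_j$ identifies $\cQ_{2,6}$ with the vectors of even sum in $\Z^6$. Also, $\cV_{2,6}$ is free on the ten splittings of $[6]$ into triples. For $K\subseteq\Gamma$, the group $H^1(K,\cQ_{2,6})$ is the cokernel of the sum map $(\Z^6)^K\to\Z/2$. It is $\Z/2$ for $K=\Gamma$, and zero otherwise. None of the ten splittings is fixed by $\Gamma$, so by Shapiro's lemma $H^2(\Gamma,\cV_{2,6})$ is detected on proper subgroups. Thus the connecting map on $H^1(\Gamma,\cQ_{2,6})$ vanishes, and $H^1(\Gamma,M)\ne0$.

Suppose $M\otimes\Bbbk$ is a summand of a permutation $\Bbbk\Gamma$-module. Transitive permutation modules of a $2$-group are indecomposable over $\Bbbk$, so $M\otimes\Bbbk\cong\Bbbk\Omega$ for a $\Gamma$-set $\Omega$. Each $s\in\Gamma$ fixes a marked point, and therefore permutes a $\Z$-basis of $M$. Comparing the dimensions of the $s$-invariants shows that $|\Omega^s|$ is the trace of $s$ on $M$. Averaging over $\Gamma$ gives $\dim(M\otimes\Bbbk)^\Gamma=\rk M^\Gamma$. This contradicts the exact sequence
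\[
0\to M^\Gamma/2M^\Gamma\to(M/2M)^\Gamma\to H^1(\Gamma,M)[2]\to0.
\]
So neither $M\otimes\Bbbk$ nor its dual $A^2(\Mbar_{0,6})\otimes\Bbbk$ is a summand of a permutation $\Bbbk\Gamma$-module.

For general $n$, divide $[n]\setminus[6]$ into pairs $(i,i')$, and let $\Gamma$ act on each as it does on $(1,2)$. Pull back $D_{\{1,i\}}$ from $\Mbar_{0,[6]\cup\{i\}}$ and $D_{\{2,i'\}}$ from $\Mbar_{0,[6]\cup\{i'\}}$. Their product is a $\Gamma$-invariant class in $A^2(\Mbar_{0,n})$. Write $d=d_0+2j$ with $d_0\in\{1,2\}$ and $0\le j\le(n-6)/2$. Let $\alpha$ be the product of $j$ of these classes, and $\beta$ the product of the rest. A general fiber of the forgetful map $\pi:\Mbar_{0,n}\to\Mbar_{0,6}$ maps birationally to $(\P^1)^{n-6}$, and $\alpha\beta$ restricts to the pullback of a point. Hence $\pi_*(\alpha\beta)=1$. The maps $x\mapsto\alpha\,\pi^*x$ and $y\mapsto\pi_*(\beta y)$ exhibit $A^{d_0}(\Mbar_{0,6})$ as a $\Z\Gamma$-summand of $A^d(\Mbar_{0,n})$, and the lemma follows.
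\end{proof}

Write $M\sim M'$ if two integral representations become isomorphic after adding the same permutation module to both.

\begin{lem}\label{lem:odd}
Let $n$ be odd, and let $\bX$ be the set of exceptional demands of degree $d$. There is an $S_n$-set $\Omega_+$ with $A^d(\Mbar_{0,n})\oplus\Z\bX\sim\Z\Omega_+$.
\end{lem}
\begin{proof}
On a family of genus-zero curves with $2s+1$ sections, the sum of the sections plus $s$ times the relative canonical class has relative degree $1$. For $\pi:\Mbar_{0,n+1}\to\Mbar_{0,n}$, this gives an $S_n$-invariant class $\xi$ such that $y\mapsto\pi_*(\xi y)$ splits $\pi^*$. So $A^*(\Mbar_{0,n})$ is a summand of a permutation $\Z S_n$-module. By Proposition \ref{prop:decomp}, each $A^e(Y_F)$ is a summand of a permutation $\Z\Gamma_F$-module.

Let $F$ be non-simple and $e\le(m-3)/2$. There are no tied sets, since a tied set would contain $n/2$ leaves. So \eqref{eq:seq1} and \eqref{eq:split} give $A^e(Y_F)\oplus\Z\bL_e\cong C^e$. The blocks with an odd number of leaves form a $\Gamma_F$-invariant set of odd size. Hence the projection $(\P^1)^F\times\P^1\to(\P^1)^F$ also has an invariant equivariant class of relative degree $1$. The projective bundle formula gives
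\[
C^e\oplus C^{e-1}\cong A^e_G((\P^1)^F\times\P^1)\cong A^e_{\mathbb G_m}((\P^1)^F)\cong\Z\bG_e\oplus\Z\bG_{e-1}.
\]
By induction on $e$, we have $C^e\sim\Z\bG_e$.

The elements of $\bL_e$ excluded in Definition \ref{def:demand} inject equivariantly into $\bG_e$, as follows. If $|L|\equiv e$, send $L$ to itself. Otherwise send it to $\emptyset$ in case (a), and remove a fixed one of the two non-isomorphic heavy blocks in case (b). For $e=1$, the image avoids the singletons $\{\sigma\}$ for which $(F,\sigma)$ is a supply. Now treat $e>(m-3)/2$ by duality, and sum over $F$. We find that the sum of $A^d(\Mbar_{0,n})$ and the free module on the demands of degree $d$ is equivalent under $\sim$ to the free module on an $S_n$-set containing all supplies of degree $d$. Removing the pairs matched in Lemma \ref{lem:matching} from the two sides gives the result.
\end{proof}

\begin{lem}\label{lem:nine}
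The module $A^3(\Mbar_{0,9})\otimes\Bbbk$ has no permutation basis.
\end{lem}
\begin{proof}
In an admissible forest on $[9]$, all children of blocks are leaves. Listing these forests, we find in Lemma \ref{lem:odd} that $\bX=S_9/((S_3\wr S_2)\times S_3)$. The stabilizers of the orbits of $\Omega_+$ are $S_3\wr S_3$, $(S_3\wr S_2)\times S_2$, and the Young subgroups of types
\[
(8,1),\ (6,3),\ (6,3),\ (5,4),\ (5,4),\ (5,3,1),\ (4,4,1),\ (4,3,2),\ (4,3,2),\ (3,3,3).
\]
As a check, $|\Omega_+|-|\bX|=8563-840=7723$ is the rank of $A^3(\Mbar_{0,9})$.

Suppose $\Omega$ is a permutation basis. By Krull--Schmidt, $\Bbbk(\Omega\sqcup\bX)\cong\Bbbk\Omega_+$. We use two standard consequences of such an isomorphism, which come from Brauer quotients and Scott modules \cite{Bro85}. First, the two sets have equally many fixed points for any subgroup that is the direct product of a $2$-group and a cyclic group of odd order. Second, the same groups occur as Sylow $2$-subgroups of point stabilizers in the two sets.

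By the first fact, a $9$-cycle fixes exactly one point of $\Omega$. By the second, the stabilizer of this point contains a transposition. Being transitive, it is $S_9$, $S_3\wr A_3$ or $S_3\wr S_3$. It is not $S_9$, because an element of cycle type $(7,2)$ fixes no point of $\Omega_+$. It is not $S_3\wr A_3$, since that group fixes two points of its own coset space. So $\Omega$ contains the set $\Theta$ of partitions of $[9]$ into three triples.

Let $K=\langle(12),(14)(25)(36),(789)\rangle$ and $K'=\langle K,(36)\rangle$. The first fact applies to both groups. They have the same orbits on $[9]$, and so the same fixed points on cosets of Young subgroups. Neither fixes a point of $[9]$, so neither fixes a coset of $(S_3\wr S_2)\times S_2$. On each of $\Theta$ and $\bX$, the group $K$ has two fixed points and $K'$ has none. Therefore $|\Omega^K|=|\Omega^{K'}|$, that is, $\Omega^K=\Omega^{K'}$. This contradicts $\Theta\subseteq\Omega$.
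\end{proof}

\subsection{Theorem \ref{thm:Main} and its proof}

\begin{thm}\label{thm:Main}
Let $n\ge4$ and $1\le d\le n-3$, and let $\Lambda$ be a commutative ring.
\begin{enumerate}[label=(\roman*)]
\item\label{it:extend} If $2\in\Lambda^\times$, then $(\kappa_d^T)_{T\in\bK^d_n}$ is part of a permutation basis of $A^d(\Mbar_{0,n})\otimes\Lambda$.
\item\label{it:sharp} If $d\le n-4$ and $(\kappa_d^T)_{T\in\bK^d_n}$ is part of a basis of $A^d(\Mbar_{0,n})\otimes\Lambda$, then $2\in\Lambda^\times$.
\item\label{it:even} If $n$ is even and $d\le n-4$, then $A^d(\Mbar_{0,n})\otimes\Lambda$ has a permutation basis if and only if $2\in\Lambda^\times$.
\item\label{it:odd} If $n$ is odd, then the sum of $A^d(\Mbar_{0,n})$ and a suitable permutation $\Z S_n$-module is a permutation module. If moreover $3\nmid\gcd(n,d)$, then $A^d(\Mbar_{0,n})$ has a permutation basis over every field. This conclusion fails for $(n,d)=(9,3)$.
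\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:V} and Corollary \ref{cor:kappa}, the outer terms of
\[
0\to(\cV_{d,n})_R\to A_d(\Mbar_{0,n})_R\to(\cQ_{d,n})_R\to0
\]
are permutation modules. So the sequence splits, by \eqref{eq:split}. Dualizing, the submodule $(\cK^d_n)_R$ of $A^d(\Mbar_{0,n})_R$ has an invariant complement isomorphic to the dual of $(\cV_{d,n})_R$. A permutation basis of this complement completes the basis of Corollary \ref{cor:kappa}. Extending scalars from $R$ to $\Lambda$ proves \ref{it:extend}.

If $d\le n-4$, choose $U\subseteq[n]$ with $|U|=d+4$. Since $A^d(\Mbar_{0,n})$ is torsion-free, \eqref{eq:kapparel} gives $\sum_{u\in U}\kappa_d^{U\setminus\{u\}}=2\kappa_d^U$. If the terms on the left belong to a basis over $\Lambda$, then comparing coordinates shows that $2$ is invertible. This proves \ref{it:sharp}.

If $2\notin\Lambda^\times$, then $\Lambda$ has a residue field of characteristic $2$. So \ref{it:even} follows from \ref{it:extend} and Lemma \ref{lem:even}.

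The first assertion of \ref{it:odd} is given by Lemma \ref{lem:odd}. If $\tau$ is a heavy block of an exceptional demand, then $\tau$ has $n/3$ leaves and the demand has degree $3\deg\tau$. Hence $\bX$ is empty when $3\nmid\gcd(n,d)$, and the second assertion follows from the Krull--Schmidt theorem. The last assertion is Lemma \ref{lem:nine}.
\end{proof}

\end{document}
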